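\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}

\title{From Coupling to Log-Sobolev Inequalities, Two Sites at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Liu's blackbox comparison theorem
\cite{Liu21}. The theorem says that a summable coupling for any family of local
Markov chains forces the down-up walk to have an inverse polynomial spectral
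gap. For spin systems on bounded-degree graphs, it further gives standard and
modified log-Sobolev constants of the optimal order $1/n$.

Earlier proofs obtain the second conclusion from the local-to-global theorem
for entropy of \cite{CLV21}. We instead follow one quadratic quantity, the
squared Euclidean distance between the marginals of two distributions, while a
random set of vertices is pinned. Convexity of the square shows that this
quantity decreases slowly. An inequality for two vertices controls it once few
vertices remain free. The argument needs no local entropy contraction, no block
factorization, no shattering lemma, and no log-Sobolev inequality for small
subsystems.
\end{abstract}

\section{Introduction}

Let $\mu$ be a distribution on the $n$-element subsets of a finite set $U$. A
standard way to sample from $\mu$ is the down-up walk, which specializes to the
Glauber dynamics when $\mu$ is a spin system. Often it is easier to construct a
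coupling for some other chain with the same stationary distribution. One would
then like to transfer the conclusion to the down-up walk, without losing the
sharp rate of entropy decay.

Liu \cite{Liu21} proved that this is possible, and a closely related result was
obtained independently in \cite{BCC22}. The proof has two stages. First, Stein's
method turns the coupling into spectral independence in the sense of
\cite{ALO20}. Then the local-to-global theorems of \cite{AL20} and \cite{CLV21}
are invoked.

Most of the work lies in the last of these. The proof in \cite{CLV21}, also in
the streamlined form of \cite{BCC22}, runs as follows. One proves a local
contraction of entropy by comparing entropy with variance, and iterates it to
factorize entropy over random blocks of linear size. One shows that such a block
shatters into small components, by counting connected subgraphs. Entropy is then
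tensorized over the components, and a crude log-Sobolev inequality is proved on
each of them. The cost of that inequality is exponential in the size of the
component, and is paid for by the tail bound on that size. A final comparison
passes from tensorization of entropy to the log-Sobolev inequality.

In this work, we replace this sequence by two elementary inequalities for
vectors of marginals, Lemmas~\ref{lem:pin} and~\ref{lem:two}. We also prove the
other steps directly. The only results we quote are the textbook facts listed in
Appendix~\ref{app}.

\subsection{Our Contributions}

Call $A\subseteq U$ a \emph{pinning} if it is contained in some set of
$\supp(\mu)$. Let $\mu^A$ be the law of $S\sim\mu$ conditioned on
$S\supseteq A$, and write $A+i$ for $A\cup\{i\}$. One step of the down-up walk
for $\mu^A$ from the state $S$ is as follows:
\begin{enumerate}
\item Pick $i\in S\setminus A$ uniformly at random.
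\item Move to a sample from $\mu^{S\setminus\{i\}}$.
\end{enumerate}
As in \cite{Liu21}, we assume throughout that this walk is connected for every
pinning $A$. Distances are measured by $d_H(S,T)=|S\triangle T|$.

\begin{definition}[Amortized Convergent Coupling \cite{Liu21}]
An irreducible chain $P$ has a \emph{$C$-amortized convergent coupling} if, for
all states $S,T$, two copies $(X_t),(Y_t)$ of $P$ started at $S,T$ can be coupled
so that $\sum_{t\ge0}\E\, d_H(X_t,Y_t)\le C\, d_H(S,T)$.
\end{definition}

\begin{definition}[Locality \cite{Liu21}]
A chain $P$ is \emph{$\ell$-local} if $P(S,T)>0$ implies $d_H(S,T)\le\ell$.
\end{definition}

Here is the main theorem of \cite{Liu21}, with the dependence of the constants
made explicit. We do not need the chains to be reversible. Spin systems and
spectral independence are defined in Section~\ref{sec:prelim}, and the mixing
constants in Appendix~\ref{app}.

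\begin{theorem}[Blackbox Comparison]\label{thm:main}
Let $\mu$ be a distribution on $\binom{U}{n}$ with $n\ge2$. For each pinning $A$
of size $k\le n-2$, let $P_A$ be a Markov chain on $\supp(\mu^A)$ with
stationary distribution $\mu^A$. Suppose that:
\begin{enumerate}
\item Each $P_A$ is $\ell$-local.
\item Each $P_A$ has a $C_{n-k}$-amortized convergent coupling.
\item Whenever $P_A$ and $P_{A+i}$ are both defined and $S\in\supp(\mu^{A+i})$,
\[
\sum_{T\ne S}|P_A(S,T)-P_{A+i}(S,T)|\le C'_{n-k}.
\]
\end{enumerate}
Let $K\ge4$ be an integer with $\ell\, C_{n-k}C'_{n-k}\le K$ for all $k$. Then:
\begin{enumerate}
\item[(a)] The distribution $\mu$ is $K$-spectrally independent.
\item[(b)] The down-up walk has spectral gap at least $\gamma n^{-K}$. Here
$\gamma>0$ is the least spectral gap of the walk for $\mu^A$, over pinnings $A$
that leave exactly $\min\{K,n\}$ elements free.
\item[(c)] If $\mu$ is the Gibbs distribution of a spin system on a graph of
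maximum degree at most $\Delta$, then the spectral gap and the standard and
modified log-Sobolev constants of the down-up walk are $\Omega(1/n)$, and its
mixing time is $O(n\log n)$. The implied constants depend only on $K$, $\Delta$
and the parameters $q,\delta$ of the system.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Liu21}, the bound in (b) is written as $n^{-O(1)}$. It is derived from
the bound $\frac1n\prod_{k}(1-\frac{\eta_k}{n-k-1})$ of \cite{AL20}, which is
useful only if its last few factors are not too small. That bound is at most
$\gamma$, as one sees by applying it to $\mu^A$. So (b) is inverse polynomial
whenever that bound is. The same dependence appears as the ``small conditional
gap'' hypothesis in \cite{CSV23}.

This dependence cannot be removed. Take $n$ fair bits, independent except that
the first two disagree with probability $\epsilon$. Let $P_A$ resample a
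uniformly random one of the blocks $\{1,2\},\{3\},\dots,\{n\}$, subject to $A$.
The hypotheses hold with $\ell=4$, $C=n-1$ and $C'=2/(n-1)$, so $K=8$. Using the
first bit as a test function shows that the down-up walk has gap at most
$4\epsilon/n$, and we may take $\epsilon=2^{-n}$.
\end{remark}

\begin{remark}
The application to list-colorings in \cite{Liu21} consists of checking the three
hypotheses for the flip dynamics. With lists of size at least
$(\frac{11}{6}-\epsilon)\Delta$, Liu obtains $\ell=O(1)$, $C=O(n)$ and
$C'=O(1/n)$, using the coupling of \cite{Vig00,CDM19}. Parts (a) and (c) then
give the conclusions of his list-coloring theorem. We do not reprove or simplify
that coupling.
\end{remark}

\subsection{Main Technical Result}

Part (c) rests on the following inequality. It bounds relative entropy by the
squared differences between single-site conditional distributions.

\begin{theorem}[Main Technical]\label{thm:tech}
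Let $\mu$ be the Gibbs distribution of a spin system on an $n$-vertex graph
$G=(V,E)$ of maximum degree at most $\Delta$, where $\Delta\ge1$. Suppose $\mu$
is $b$-marginally bounded and $K$-spectrally independent with $K\ge1$, and put
$L=(9\Delta/b^5)^{2K/\sqrt b}$. Then every distribution $\nu$ on $\supp(\mu)$
satisfies
\begin{equation}\label{eq:tech}
\KL(\nu\|\mu)\le\frac L4\sum_{v\in V}\E_{X\sim\nu}
\bigl\|\nu_v(\cdot\mid X_{-v})-\mu_v(\cdot\mid X_{-v})\bigr\|_2^2 .
\end{equation}
Consequently, the Glauber dynamics has log-Sobolev constant at least $1/(Ln)$
and mixing time at most $\lceil Ln\log(8n/b)\rceil$.
\end{theorem}

This reproves the spin system theorem of \cite{CLV21}. As a byproduct, the
exponent of $\Delta/b$ is $O(K/\sqrt b)$, where \cite{BCC22} has
$O(1+(K-1)/b)$.

The idea is to leave each vertex free with probability $\theta$, pin the others
according to $\nu$, and let $\Phi(\theta)$ be the expected squared distance
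between the conditional marginals of $\nu$ and $\mu$. Spectral independence says
that $\Phi$ grows at most like a fixed power of $\theta$. For small $\theta$, a
free vertex usually has no free neighbor, and then it contributes at most its
own term in \eqref{eq:tech}. The remaining vertices contribute at most
$O(\theta)\Phi(\theta)$, which can be moved to the other side of the inequality.
This is why the components of the free set never have to be examined.

\subsection{Related Work}

Lemma~\ref{lem:perturb} is the argument of \cite{BN19,RR19,Liu21} with the
Poisson equation written out as a telescoping sum, a standard device in
perturbation theory \cite{RS18}. Its consequence \eqref{eq:stable} is a form of
coupling independence \cite{CZ23}, for which \cite{CFG24} give a direct argument
in the contractive case. Lemma~\ref{lem:gap} is the known variance recursion of
\cite{AL20,ALO20}; see also \cite{CE22,CSV23}. We claim no novelty for these two
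lemmas.

Several ideas in Section~\ref{sec:pin} also have earlier sources. Revealing spins
one at a time is the martingale method of \cite{LY93}. Revealing them at random
until the free set is sparse is the strategy of \cite{CLV21}. Marton
\cite{Mar19} controls relative entropy by squared distances between single-site
conditionals under a Dobrushin-type condition. Chen and Eldan \cite{CE22}, and
then Jain, Pham and Vuong \cite{JPV26}, use the influence matrix to bound the
Euclidean drift of the mean under pinning, in order to prove entropic stability
and entropic independence. Two-variable factorizations are used in \cite{Che23}.
To our knowledge, the new points are to propagate the squared distance itself
in place of entropy, and to close the estimate with two sites in place of
shattering.

Other routes to entropy decay start from different hypotheses, such as an
additional sectional curvature condition \cite{CMS24} or spectral stability under
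changes of the external field \cite{MY26}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and deduces Theorem~\ref{thm:main} from
Theorem~\ref{thm:tech} and three short lemmas. These lemmas are proved in
Sections~\ref{sec:perturb} and~\ref{sec:gap}. Section~\ref{sec:pin} proves
Theorem~\ref{thm:tech}, and does not depend on them.

\section{Preliminaries}\label{sec:prelim}

For a distribution $\pi$ on $\binom Un$, we write $\pi f$ for the mean of $f$.
We put $\pi[i]=\Pr_{S\sim\pi}[i\in S]$ and $\pi[ij]=\Pr_{S\sim\pi}[i,j\in S]$.
The function $\I_i$ is the indicator of $i\in S$. Sums involving $\mu^{A+i}$ run
over those $i$ with $\mu^A[i]>0$. Lipschitz constants refer to $d_H$.

\subsection{Spin Systems}

Let $G=(V,E)$ have $n$ vertices. A spin system is given by a symmetric matrix
$M\in\R_{\ge0}^{q\times q}$ and vectors $h_v\in\R_{\ge0}^q$ for $v\in V$. Its
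Gibbs distribution on $[q]^V$ is
\[
\mu(x)\propto\prod_{\{v,w\}\in E}M(x_v,x_w)\prod_{v\in V}h_v(x_v).
\]
We rescale so that all nonzero entries of $M$ and the $h_v$ lie in $[\delta,1]$
for some $\delta>0$. Letting $h_v$ depend on $v$ and have zeros covers
list-colorings.

We identify $x$ with the subset $\{(v,x_v):v\in V\}$ of $U=V\times[q]$. Pinnings
are then partial configurations, the down-up walk is the Glauber dynamics, and
$d_H$ is twice the number of disagreeing vertices. We write $\mu^A_v$ for the
law of the spin at $v$ under $\mu^A$, and $x_{-v}$ for the restriction of $x$ to
$V\setminus\{v\}$. If $A$ pins every neighbor of $v$ but not $v$, then $\mu_v^A$
depends only on the spins of those neighbors. This is the \emph{Markov
property}. We call $\mu$ \emph{$b$-marginally bounded} if every nonzero
$\mu^A[i]$ is at least $b$.

\subsection{Spectral Independence and the Down-Up Walk}

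The influence matrix of $\mu^A$ has entries
\begin{equation}\label{eq:infl}
\mu^{A+i}[j]-\mu^A[j]=\frac{\Cov_{\mu^A}(\I_i,\I_j)}{\mu^A[i]} .
\end{equation}

\begin{definition}[Spectral Independence \cite{ALO20}]
We say $\mu$ is \emph{$K$-spectrally independent} if, for all pinnings $A$ and
all $a\in\R^U$,
\begin{equation}\label{eq:SI}
\Var_{\mu^A}\Bigl(\sum_i a_i\I_i\Bigr)\le K\sum_i\mu^A[i]\,a_i^2 .
\end{equation}
\end{definition}

Equivalently, all influence matrices have largest eigenvalue at most $K$. In the
normalization of \cite{Liu21}, this reads $\eta_k\le K-1$ for all $k$.

We now state the three lemmas and deduce the main theorem.

\begin{lemma}\label{lem:stable}
Under the hypotheses of Theorem~\ref{thm:main}, for every pinning $A+i$ and
every $1$-Lipschitz function $f$,
\begin{equation}\label{eq:stable}
|\mu^{A+i}f-\mu^Af|\le K .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:marg}
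A Gibbs distribution satisfying \eqref{eq:stable} on a graph of maximum degree at
most $\Delta$ is $b$-marginally bounded for some $b=b(K,\Delta,q,\delta)>0$.
\end{lemma}

\begin{lemma}\label{lem:gap}
If $\mu$ is $K$-spectrally independent for an integer $K\ge1$, then the down-up
walk has spectral gap at least $\gamma n^{-K}$, with $\gamma$ as in
Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every function $\sum_j\pm\I_j$ is $1$-Lipschitz. Choosing the signs suitably,
\eqref{eq:infl} and \eqref{eq:stable} give
$\sum_j|\Cov_{\mu^A}(\I_i,\I_j)|\le K\mu^A[i]$. Now expand the variance in
\eqref{eq:SI} and use $|a_ia_j|\le(a_i^2+a_j^2)/2$. This proves (a), and
Lemma~\ref{lem:gap} gives (b). For (c), Lemma~\ref{lem:marg} and
Theorem~\ref{thm:tech} bound the log-Sobolev constant and the mixing time. The
other two constants are bounded by \eqref{eq:order}.
\end{proof}

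\section{Perturbations of Markov Chains}\label{sec:perturb}

In this section we prove Lemmas~\ref{lem:stable} and~\ref{lem:marg}. We start
with the perturbation bound, in the generality of the technical theorem of
\cite{Liu21}.

\begin{lemma}\label{lem:perturb}
Let $P$ be an irreducible chain on $\Omega\subseteq2^U$ with stationary
distribution $\mu$. Let $Q$ be a chain on a subset of $\Omega$ with stationary
distribution $\nu$. For $S,T\in\Omega$, take any coupling $(X_t,Y_t)$ of copies
of $P$ started at $S,T$, and put $\Lambda(S,T)=\sum_{t\ge0}\E\,d_H(X_t,Y_t)$.
Then for every $1$-Lipschitz $f$,
\[
|\nu f-\mu f|\le\E_{S\sim\nu}\sum_{T\ne S}|P(S,T)-Q(S,T)|\,\Lambda(S,T).
\]
\end{lemma}

\begin{proof}
We have $\nu Q=\nu$, and the rows of $Q-P$ sum to zero. So for every $N$,
\[
\nu f-\nu P^Nf=\sum_{t<N}\nu(Q-P)P^tf
=\E_{S\sim\nu}\sum_{T\ne S}(Q-P)(S,T)\sum_{t<N}\bigl(P^tf(T)-P^tf(S)\bigr).
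\]
The innermost sum is at most $\Lambda(S,T)$ in absolute value. The claimed bound
therefore holds with $\nu P^N$ in place of $\mu$. By irreducibility, the
Ces\`aro averages of $\nu P^N$ converge to $\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Assume $i\notin A$, and let $k=|A|$. If $k\ge n-2$, any two $n$-sets containing
$A$ are within distance $4\le K$, and we are done. Otherwise, apply
Lemma~\ref{lem:perturb} to $P=P_A$ and $Q=P_{A+i}$. Both chains are
$\ell$-local, so only pairs with $d_H(S,T)\le\ell$ contribute. For these pairs
$\Lambda(S,T)\le\ell C_{n-k}$. The bound is thus at most
$\ell C_{n-k}C'_{n-k}\le K$.
\end{proof}

For most concrete models, marginal boundedness is immediate (see
\cite{CFG24} for permissive systems). Theorem~\ref{thm:main} does not assume it,
so we derive it in general.

\begin{proof}[Proof of Lemma~\ref{lem:marg}]
Let $i=(v,c)$ with $\mu^A[i]>0$, and let $f$ be the distance to
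$\supp(\mu^{A+i})$. By \eqref{eq:stable}, $\mu^Af\le K$. So with probability at
least $1/2$, a sample $x\sim\mu^A$ disagrees with some $y\in\supp(\mu^{A+i})$ on
at most $K$ vertices.

For such $x$ and $y$, let $Z$ be the component of $v$ in the subgraph induced by
the disagreements, with $Z=\emptyset$ if $x_v=y_v$. Let $z$ equal $y$ on $Z$ and
$x$ elsewhere. On every vertex and every edge, $z$ coincides with $x$ or with
$y$. Hence $z\in\supp(\mu^{A+i})$. Moreover, $z=x$ outside the ball $B$ of radius
$K$ around $v$, and $|B|\le N:=(\Delta+1)^K$.

Condition $\mu^A$ on the spins of $x$ outside $B$. At most $q^N$ configurations
remain. Up to a common factor, each has a weight that is a product of at most
$(\Delta+1)N$ numbers in $[\delta,1]$. So $z$ has conditional probability at
least $(\delta^{\Delta+1}/q)^N$. Averaging over $x$ gives
$\mu^A[i]\ge\frac12(\delta^{\Delta+1}/q)^N$.
\end{proof}

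\section{Spectral Gap for Homogeneous Set Systems}\label{sec:gap}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
If $n\le K$, then $\gamma$ is the gap itself, so assume $n>K$. Fix a function
$f$. List the elements of $S\sim\mu$ in uniformly random order, let $A_k$ consist
of the first $k$, and put $W_k=\E\Var_{\mu^{A_k}}f$.

Given $A_k=A$, the next element is $i\notin A$ with probability
$\mu^A[i]/(n-k)$. Let $a_i=\mu^{A+i}f-\mu^Af$, which vanishes on $A$, and let
$s(A)=\sum_i\mu^A[i]a_i^2$. The law of total variance gives
$W_k-W_{k+1}=\E\,s(A_k)/(n-k)$. Since $\mu^A[i]a_i=\Cov_{\mu^A}(f,\I_i)$,
Cauchy--Schwarz and \eqref{eq:SI} give
\[
s(A)=\Cov_{\mu^A}\Bigl(f,\sum_ia_i\I_i\Bigr)\le\sqrt{\Var_{\mu^A}f\cdot K s(A)} .
\]
Thus $s(A)\le K\Var_{\mu^A}f$, and $W_{k+1}\ge(1-\frac K{n-k})W_k$. Multiplying,
\[
W_{n-K}\ge W_0\prod_{m=K+1}^n\frac{m-K}{m}=\binom nK^{-1}\Var_\mu f .
\]
Finally, $W_{n-1}$ is the Dirichlet form of the down-up walk at $f$. Conditioning
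on $A_{n-K}$ and using the definition of $\gamma$ gives
$W_{n-1}\ge\gamma W_{n-K}$.
\end{proof}

\section{Marginals under Random Pinnings}\label{sec:pin}

We now prove Theorem~\ref{thm:tech}. Fix $\nu$, let $X\sim\nu$, and put
$\eta=K/\sqrt b$. For a pinning $A$ of $\nu$, define $u^A\in\R^U$ by
\[
u^A(i)=\nu^A[i]-\mu^A[i].
\]
Its block at a vertex $v$ is $u^A_v=\nu^A_v-\mu^A_v$. This block sums to zero,
and it vanishes if $A$ pins $v$. It is supported on the elements with
$\mu^A[i]>0$, so it has at most $1/b$ nonzero entries.

For a set $F\subseteq V$ of free vertices, let $A_F$ be the restriction of $X$ to
$V\setminus F$, and write $F-v$ for $F\setminus\{v\}$. Define
\[
g_v(F)=\E\,\|u_v^{A_F}\|_2^2,\qquad g(F)=\sum_{v\in V}g_v(F),\qquad
R=\sum_{v\in V}g_v(\{v\}).
\]
In this notation, \eqref{eq:tech} reads $\KL(\nu\|\mu)\le LR/4$. We state the two
inequalities, deduce \eqref{eq:tech}, and then prove them.

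\begin{lemma}[Pinning One More Vertex]\label{lem:pin}
For every $F\subseteq V$,
\[
\sum_{v\in F}\bigl(g(F)-g(F-v)\bigr)\le2\eta\,g(F).
\]
\end{lemma}

\begin{lemma}[Two-Site Inequality]\label{lem:two}
For every $F\subseteq V$ and $v\in F$,
\[
g_v(F)\le g_v(\{v\})+\frac2{b^5}\sum_{w\in F:\,w\sim v}
\bigl(g_v(F-w)+g_w(F-v)\bigr).
\]
\end{lemma}

\begin{proof}[Proof of \eqref{eq:tech}]
Let $\E_\theta$ average over a random set $F$ containing each vertex
independently with probability $\theta$, and put $\Phi(\theta)=\E_\theta\,g(F)$.
Differentiating in each inclusion probability gives the Margulis--Russo formula:
for any set function $\psi$,
\begin{equation}\label{eq:russo}
\theta\,\frac{d}{d\theta}\E_\theta\,\psi(F)
=\E_\theta\sum_{v\in F}\bigl(\psi(F)-\psi(F-v)\bigr).
\end{equation}

\emph{Entropy.} Let $D(F)=\E\KL(\nu^{A_F}\|\mu^{A_F})$, so that
$D(\emptyset)=0$ and $D(V)=\KL(\nu\|\mu)$. For $v\in F$, the chain rule and
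$\KL\le\chi^2$ give
\[
D(F)-D(F-v)=\E\KL(\nu_v^{A_F}\|\mu_v^{A_F})\le g_v(F)/b .
\]
By \eqref{eq:russo},
\begin{equation}\label{eq:int}
\KL(\nu\|\mu)\le\frac1b\int_0^1\frac{\Phi(\theta)}{\theta}\,d\theta .
\end{equation}

\emph{Small $\theta$.} Let $\theta\le\theta_0:=b^5/(9\Delta)$. For any vertices
$v$ and $w$,
\[
\E_\theta\bigl[\mathbf 1_{w\in F}\,g_v(F-w)\bigr]
=\frac\theta{1-\theta}\,\E_\theta\bigl[\mathbf 1_{w\notin F}\,g_v(F)\bigr]
\le\frac\theta{1-\theta}\,\E_\theta\,g_v(F).
\]
Sum Lemma~\ref{lem:two} over $v\in F$ and apply $\E_\theta$. Each ordered pair of
neighbors contributes two terms of the form above, so
\[
\Phi(\theta)\le\theta R+\frac{4\Delta}{b^5}\cdot\frac\theta{1-\theta}\,\Phi(\theta)
\le\theta R+\frac12\Phi(\theta).
\]
Hence $\Phi(\theta)\le2\theta R$.

\emph{Large $\theta$.} Lemma~\ref{lem:pin} and \eqref{eq:russo} give
$\theta\Phi'(\theta)\le2\eta\Phi(\theta)$, so $\theta^{-2\eta}\Phi(\theta)$ is
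nonincreasing. For $\theta\ge\theta_0$, it follows that
$\Phi(\theta)\le(\theta/\theta_0)^{2\eta}\cdot2\theta_0R$.

Since $2\eta\ge1$, in both ranges we have
$\Phi(\theta)/\theta\le2\theta_0^{1-2\eta}R=2\theta_0LR$. Substituting in
\eqref{eq:int} gives $\KL(\nu\|\mu)\le(2\theta_0/b)LR\le LR/4$.
\end{proof}

\subsection{Pinning One More Vertex: Proof of Lemma~\ref{lem:pin}}

\begin{proof}
Condition on $A_F=A$, and write $u=u^A$. For $v\in F$, the pinning $A_{F-v}$
equals $A+i$ with probability $\nu^A[i]$, where $i$ ranges over the elements at
$v$. Averaging $\nu^{A+i}$ with the weights $\nu^A[i]$ gives $\nu^A$. Averaging
$\mu^{A+i}$ with the weights $\mu^A[i]$ gives $\mu^A$. Therefore
\[
\E\bigl[u(j)-u^{A_{F-v}}(j)\bigm|A\bigr]
=\sum_{i\text{ at }v}u(i)\,\mu^{A+i}[j]
=\sum_{i\text{ at }v}u(i)\bigl(\mu^{A+i}[j]-\mu^A[j]\bigr),
\]
where the last step uses that $u_v$ sums to zero. Now use
$\|u\|_2^2-\|u'\|_2^2\le2\langle u,u-u'\rangle$ and sum over $v\in F$. By
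\eqref{eq:infl}, Cauchy--Schwarz and \eqref{eq:SI},
\begin{align*}
\sum_{v\in F}\E\bigl[\|u\|_2^2-\|u^{A_{F-v}}\|_2^2\bigm|A\bigr]
&\le2\Cov_{\mu^A}\Bigl(\sum_i\frac{u(i)}{\mu^A[i]}\I_i,\ \sum_ju(j)\I_j\Bigr)\\
&\le2K\Bigl(\sum_i\frac{u(i)^2}{\mu^A[i]}\Bigr)^{1/2}
\Bigl(\sum_j\mu^A[j]\,u(j)^2\Bigr)^{1/2}
\le\frac{2K}{\sqrt b}\,\|u\|_2^2 .
\end{align*}
Averaging over $A$ finishes the proof.
\end{proof}

\subsection{The Two-Site Inequality: Proof of Lemma~\ref{lem:two}}

\begin{proof}
Suppose first that $v$ has no neighbor in $F$. The Markov property gives
$\mu_v^{A_F}=\mu_v^{X_{-v}}$, while $\nu_v^{A_F}=\E[\nu_v^{X_{-v}}\mid A_F]$
holds for any $\nu$. So $u_v^{A_F}=\E[u_v^{X_{-v}}\mid A_F]$, and Jensen's
inequality gives $g_v(F)\le g_v(\{v\})$.

Otherwise, fix one neighbor $w\in F$. It suffices to show that
\begin{equation}\label{eq:two}
g_v(F)\le2b^{-5}\bigl(g_v(F-w)+g_w(F-v)\bigr).
\end{equation}
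Condition on $A_F=A$. Form a bipartite graph $H$ on the elements $i$ at $v$ and
$j$ at $w$ that have positive probability under $\mu^A$, joining $i$ to $j$ when
$\mu^A[ij]>0$. Each configuration in $\supp(\mu^A)$ determines an edge of $H$,
and one Glauber step keeps at least one endpoint of that edge. Since the dynamics
is connected, so is $H$. Every edge has
$\mu^A[ij]=\mu^A[i]\,\mu^{A+i}[j]\ge b^2$.

Put $\varphi(i)=\nu^A[i]/\mu^A[i]$ on the vertices of $H$. For each edge $ij$,
\[
\mu^A[ij]\bigl(\varphi(i)-\varphi(j)\bigr)
=\nu^A[i]\,\mu^{A+i}[j]-\nu^A[j]\,\mu^{A+j}[i]
=\nu^A[j]\,u^{A+j}(i)-\nu^A[i]\,u^{A+i}(j).
\]
The second equality adds and subtracts $\nu^A[ij]$, and terms with a zero
coefficient are read as zero. Sum the absolute values over all edges. As $H$ is
connected,
\[
\max\varphi-\min\varphi\le\sum_{ij\in H}|\varphi(i)-\varphi(j)|
\le b^{-2}\,\E\bigl[\|u_v^{A_{F-w}}\|_1+\|u_w^{A_{F-v}}\|_1\bigm|A\bigr].
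\]
On the other hand, $\varphi$ has mean $1$ under $\mu^A_v$, so
\[
\|u_v^A\|_2\le\|u_v^A\|_1=\sum_{i\text{ at }v}\mu^A[i]\,|\varphi(i)-1|
\le\max\varphi-\min\varphi .
\]
Combine the last two displays and square. Use Jensen's inequality,
$(s+t)^2\le2s^2+2t^2$, and $\|\cdot\|_1^2\le\|\cdot\|_2^2/b$ for vectors with at
most $1/b$ nonzero entries. Averaging over $A$ gives \eqref{eq:two}.
\end{proof}

\subsection{The Log-Sobolev Inequality and Mixing}

It remains to read off the two consequences of \eqref{eq:tech}.

\begin{proof}[End of the proof of Theorem~\ref{thm:tech}]
Let $f\ge0$ with $\mu f=1$, and take $\nu=f\mu$, so that
$\Ent_\mu f=\KL(\nu\|\mu)$. Let $A$ be a pinning of $\nu$ that leaves only $v$
free. Put $p=\nu_v^A$, $p'=\mu_v^A$ and $s=\sum_c\sqrt{p_cp'_c}$. By
Cauchy--Schwarz,
\[
\|p-p'\|_2^2\le\|p-p'\|_1^2
\le\|\sqrt p-\sqrt{p'}\|_2^2\,\|\sqrt p+\sqrt{p'}\|_2^2=4(1-s^2).
\]
On $\supp(\mu^A)$ we have $f=(\mu^Af)\,p/p'$, so
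$\Var_{\mu^A}\sqrt f=(\mu^Af)(1-s^2)$. Also, $\mu^Af$ is the ratio of the
probabilities of $A$ under $\nu$ and under $\mu$. Summing over $A$ and $v$,
\[
R\le4\sum_{v\in V}\E_{x\sim\mu}\Var_{\mu^{x_{-v}}}\sqrt f
=4n\,\mathcal E(\sqrt f,\sqrt f).
\]
With \eqref{eq:tech}, this gives $\Ent_\mu f\le Ln\,\mathcal E(\sqrt f,\sqrt f)$.

For the mixing time, let $P$ be the Glauber dynamics and let $P_v$ resample the
spin at $v$. Pinsker's inequality gives $g_v(\{v\})\le2D(\{v\})$, so
$\KL(\nu\|\mu)\le L\sum_vD(\{v\})$. By convexity and the chain rule,
\[
\KL(\nu P\|\mu)\le\frac1n\sum_v\KL(\nu P_v\|\mu)
=\KL(\nu\|\mu)-\frac1n\sum_vD(\{v\})
\le\Bigl(1-\frac1{Ln}\Bigr)\KL(\nu\|\mu).
\]
A point mass has relative entropy at most $n\log(1/b)\le n/b$. After
$\lceil Ln\log(8n/b)\rceil$ steps this has dropped to at most $1/8$. By Pinsker's
inequality, the total variation distance is then at most $1/4$.
\end{proof}

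\section{Future Directions}

The degree and the Markov property enter the proof of Theorem~\ref{thm:tech} only
through Lemma~\ref{lem:two} and its summation over neighbors. It would be
interesting to find a weighted version of that lemma for models with many weak
interactions. One may also ask whether a better choice of norm in
Lemma~\ref{lem:pin} removes the factor $1/\sqrt b$ from the exponent.

\begin{thebibliography}{CDM+19}

\bibitem[AL20]{AL20}
V.~L. Alev and L.~C. Lau.
Improved analysis of higher order random walks and applications.
\emph{STOC}, 2020.

\bibitem[ALO20]{ALO20}
N.~Anari, K.~Liu, and S.~Oveis Gharan.
Spectral independence in high-dimensional expanders and applications to the
hardcore model. \emph{FOCS}, 2020.

\bibitem[BCC+22]{BCC22}
A.~Blanca, P.~Caputo, Z.~Chen, D.~Parisi, D.~\v{S}tefankovi\v{c}, and E.~Vigoda.
On mixing of Markov chains: coupling, spectral independence, and entropy
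factorization. \emph{SODA}, 2022. arXiv:2103.07459.

\bibitem[BN19]{BN19}
G.~Bresler and D.~Nagaraj.
Stein's method for stationary distributions of Markov chains and application to
Ising models. \emph{Ann. Appl. Probab.} 29, 2019.

\bibitem[BT06]{BT06}
S.~Bobkov and P.~Tetali.
Modified logarithmic Sobolev inequalities in discrete settings.
\emph{J. Theoret. Probab.} 19, 2006.

\bibitem[CDM+19]{CDM19}
S.~Chen, M.~Delcourt, A.~Moitra, G.~Perarnau, and L.~Postle.
Improved bounds for randomly sampling colorings via linear programming.
\emph{SODA}, 2019.

\bibitem[CE22]{CE22}
Y.~Chen and R.~Eldan.
Localization schemes: a framework for proving mixing bounds for Markov chains.
\emph{FOCS}, 2022. arXiv:2203.04163.

\bibitem[CFG+24]{CFG24}
X.~Chen, W.~Feng, H.~Guo, X.~Zhang, and Z.~Zou.
Deterministic counting from coupling independence. arXiv:2410.23225.

\bibitem[Che23]{Che23}
Z.~Chen.
Combinatorial approach for factorization of variance and entropy in spin systems.
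arXiv:2307.08212.

\bibitem[CLV21]{CLV21}
Z.~Chen, K.~Liu, and E.~Vigoda.
Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional
expansion. \emph{STOC}, 2021. arXiv:2011.02075.

\bibitem[CMS24]{CMS24}
P.~Caputo, F.~M\"unch, and J.~Salez.
Entropy and curvature: beyond the Peres--Tetali conjecture. arXiv:2401.17148.

\bibitem[C\v{S}V23]{CSV23}
Z.~Chen, D.~\v{S}tefankovi\v{c}, and E.~Vigoda.
Spectral independence and local-to-global techniques for optimal mixing of Markov
chains. arXiv:2307.13826.

\bibitem[CZ23]{CZ23}
X.~Chen and X.~Zhang.
A near-linear time sampler for the Ising model with external field.
\emph{SODA}, 2023.

\bibitem[JPV26]{JPV26}
V.~Jain, H.~T. Pham, and T.-D. Vuong.
Entropic independence via sparse localization. arXiv:2604.10902.

\bibitem[Liu21]{Liu21}
K.~Liu.
From coupling to spectral independence and blackbox comparison with the down-up
walk. \emph{APPROX/RANDOM}, LIPIcs 207, 32:1--32:21, 2021.

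\bibitem[LY93]{LY93}
S.~L. Lu and H.-T. Yau.
Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics.
\emph{Comm. Math. Phys.} 156, 1993.

\bibitem[Mar19]{Mar19}
K.~Marton.
Logarithmic Sobolev inequalities in discrete product spaces.
\emph{Combin. Probab. Comput.} 28, 2019.

\bibitem[MY26]{MY26}
T.~Miao and Y.~Yin.
Sampling matchings in near-linear time. arXiv:2609.21936.

\bibitem[RR19]{RR19}
G.~Reinert and N.~Ross.
Approximating stationary distributions of fast mixing Glauber dynamics, with
applications to exponential random graphs. \emph{Ann. Appl. Probab.} 29, 2019.

\bibitem[RS18]{RS18}
D.~Rudolf and N.~Schweizer.
Perturbation theory for Markov chains via Wasserstein distance.
\emph{Bernoulli} 24, 2018.

\bibitem[Vig00]{Vig00}
E.~Vigoda.
Improved bounds for sampling colorings. \emph{J. Math. Phys.} 41, 2000.

\end{thebibliography}

\appendix
\section{Variance and Entropy}\label{app}

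Let $P$ be reversible with respect to $\mu$. Its Dirichlet form is
$\mathcal E(f,f')=\mu\bigl(f\cdot(I-P)f'\bigr)$. For the down-up walk,
$\mathcal E(f,f)=\E\Var_{\mu^{S\setminus\{i\}}}f$, where $S\sim\mu$ and $i$ is
uniform in $S$. Put $\Ent_\mu f=\mu(f\log f)-\mu f\log\mu f$. The spectral gap,
the modified log-Sobolev constant and the standard log-Sobolev constant are
\[
\lambda=\inf_f\frac{\mathcal E(f,f)}{\Var_\mu f},\qquad
\rho=\inf_{f>0}\frac{\mathcal E(f,\log f)}{\Ent_\mu f},\qquad
\kappa=\inf_{f\ge0}\frac{\mathcal E(\sqrt f,\sqrt f)}{\Ent_\mu f},
\]
with infima over nonconstant functions. We give a one-state chain spectral gap
$1$. These constants satisfy \cite{BT06}
\begin{equation}\label{eq:order}
4\kappa\le\rho\le2\lambda .
\end{equation}
The mixing time is the number of steps needed to come within total variation
distance $1/4$ of $\mu$ from every starting state.

Relative entropy is $\KL(p\|p')=\sum_cp_c\log(p_c/p'_c)$. It is convex in $p$. It
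obeys the chain rule: the relative entropy of two joint laws equals that of their
first marginals, plus the $p$-average of that of their conditional laws. Finally,
Pinsker's inequality and the bound $\KL\le\chi^2$ state that
\[
\frac12\|p-p'\|_1^2\le\KL(p\|p')\le\sum_{c:\,p'_c>0}\frac{(p_c-p'_c)^2}{p'_c}
\qquad\text{whenever }\supp(p)\subseteq\supp(p').
\]

\end{document}
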